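\documentclass[10pt]{article}

\usepackage[totalwidth=450pt,totalheight=640pt]{geometry}
\usepackage{times}
\usepackage{amsthm,amsfonts,amsmath}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\KL}{\mathrm{KL}}

\begin{document}

\title{On Dominating Optimal Polytrees in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Finding a polytree that maximizes a decomposable score is NP-hard, and
  efficient algorithms are known only for restricted classes such as
  branchings and polytrees within a constant number of arcs of a
  branching. We show that the score of an optimal polytree can
  nevertheless be attained in polynomial time. Given arbitrary local
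  scores, our algorithm finds a directed acyclic graph that uses only the
  listed parent sets and scores at least as high as every polytree. The
  algorithm is deterministic and needs no bound on the in-degree. It rests
  on an extension of Edmonds's branching polytope theorem to parent sets of
  any size: if random parent sets place, in expectation, at most $|U|-1$
  arcs inside every nonempty node set $U$, then they can be coupled so that
  the resulting graph is always acyclic. For networks of bounded in-degree
  whose skeleton excludes a fixed minor, we attain a fraction
  $1-\varepsilon$ of the optimal score in polynomial time. We complement
  these results by showing that, unless $\mathrm{P}=\mathrm{NP}$, the loss
  of $\varepsilon$ is necessary already at treewidth two, and the graph
  that competes with the polytrees cannot be required to have small
  treewidth.
\end{abstract}

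\section{Introduction}

A standard way to learn a probabilistic network is to search for a directed
acyclic graph, DAG, that maximizes a sum of local scores. The classical
tractable case is that of \emph{branchings}, where each node has at most
one parent \citep{ChuL65,Edmonds67,ChowL68}. With two parents per node the
problem is NP-hard \citep{Chickering96}. \citet{Dasgupta99} therefore
looked for a class beyond branchings for which structure learning comes
with guarantees. He studied \emph{polytrees}, the DAGs whose underlying
undirected graph is a forest, and found that a maximum-likelihood polytree
of in-degree two is NP-hard to approximate within some constant factor.

Later work has coped with this hardness by restricting the polytrees,
spending exponential time, or giving up part of the score.
\citet{Gaspers12} used matroid intersection to find, in $O(n^{3k+4})$ time
for $n$ nodes, an optimal polytree among those that are $k$ arc deletions
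away from a branching. For arbitrary polytrees, \citet{Gruttemeier21}
obtained a running time within a polynomial factor of $3^n$.
\citet{Harviainen26} improved this to $O((2+\varepsilon)^n)$ for bounded
in-degree $d$. They also gave a polynomial-time $(d+1)$-approximation and
showed that no nontrivial ratio is achievable for unbounded in-degree,
unless $\mathrm{P}=\mathrm{NP}$.

In all these works the class of polytrees plays two roles. It sets the
score to be reached, and it prescribes the shape of the output. Which of
the two makes the problem hard? To separate them, we say that a DAG
\emph{dominates} a class if it uses only parent sets listed in the input
and scores at least as high as every such DAG in the class. This is the
counterpart of improper learning \citep{PittV88}. An optimal polytree
dominates the polytrees, and so does an optimal DAG, but both are NP-hard
to find.

\paragraph{Polynomial-time result for polytrees}

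Our main result is a deterministic polynomial-time algorithm that finds a
DAG dominating all polytrees (Theorem~\ref{thm:main}). It makes no
assumption on the scores or the in-degrees, and it has no parameter and no
approximation error. In particular, structure learning over all DAGs is
solvable in polynomial time on every instance in which some optimal DAG is
a polytree. To our knowledge, the best earlier polynomial-time guarantee
for this task, with arbitrary scores, was a fraction $1/d$ of the score for
in-degree $d$, which follows from the approximation algorithm of
\citet{Ziegler08}.

The algorithm solves the natural linear relaxation of the polytree problem.
A solution of this relaxation need not be a convex combination of
polytrees. We prove that it is always a convex combination of DAGs, and
that such a combination can be computed in polynomial time
(Theorem~\ref{thm:decomposition}). When every parent set has at most one
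element, this is the description of the branching polytope by
\citet{Edmonds67}.

\paragraph{Beyond polytrees}

Finding an optimal network of bounded treewidth is also NP-hard
\citep{KorhonenP13}. For likelihood scores, \citet{KargerS01} achieve a
constant fraction of the optimal gain, a fraction that decreases rapidly
with the width. We show that a fraction $1-\varepsilon$ is achievable, for
arbitrary scores, if the output may be any DAG that obeys the same
in-degree bound. This holds for every proper minor-closed class of
skeletons (Theorem~\ref{thm:scheme}).

\paragraph{Hardness results}

Exact domination does not extend much further. It is NP-hard for the DAGs
that become branchings when a single node is deleted, and these have
treewidth at most two (Theorem~\ref{thm:apex}). Domination also has a
price. Our output respects any in-degree bound of the input, but it may
have large treewidth, and so it need not support efficient exact inference.
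We show that this cannot be avoided (Theorem~\ref{thm:width}). Finally,
\citet{Gaspers12} asked whether, for fixed $k$, one can efficiently find an
optimal polytree among those that are $k$ node deletions away from a
branching. Our algorithm dominates these polytrees, but we show that
finding an optimal one is NP-hard for $k=1$ (Theorem~\ref{thm:node}).

\section{The domination problem}

We follow the notation of \citet{Gaspers12}. Let $N$ be a set of $n$ nodes.
A directed graph on $N$ is identified with its arc set $A$, and $A_v$ is
the set of parents of the node $v$. The \emph{skeleton} of $A$ is obtained
by ignoring the directions of the arcs. A DAG is a \emph{polytree} if its
skeleton is a forest, and a \emph{branching} if $|A_v|\le 1$ for all $v$.

An instance lists, for each node $v$, a family $\PP_v$ of \emph{potential
parent sets} $P\subseteq N\setminus\{v\}$, each with a rational score
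$f_v(P)$ encoded in binary. We assume that $\emptyset\in\PP_v$. A
\emph{network} is a DAG $A$ with $A_v\in\PP_v$ for all $v$, and its score
is
\[
  f(A)=\sum_{v\in N} f_v(A_v)\,.
\]
The scores are \emph{normalized} if $f_v(\emptyset)=0$ for all $v$. This
can be arranged by shifting each $f_v$, and it matters only for
approximation ratios. Running times are measured in the size of the
instance.

Let $\CC$ be a class of DAGs. A network $A$ \emph{dominates} $\CC$ if
$f(A)\ge f(B)$ for every network $B\in\CC$. The \emph{domination problem
for $\CC$} is to find such a network. We do not require that $A\in\CC$.

\section{An algorithm for dominating polytrees}

Consider the following linear program, which has a variable $y_{v,P}\ge 0$
for each $v\in N$ and $P\in\PP_v$:
\begin{equation}\label{eq:lp}\tag{LP}
\begin{aligned}
  \text{maximize}\quad & \sum_{v\in N}\sum_{P\in\PP_v} f_v(P)\,y_{v,P}\\
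  \text{subject to}\quad & \sum_{P\in\PP_v} y_{v,P}=1
     && \text{for all } v\in N,\\
  & \sum_{v\in U}\sum_{P\in\PP_v} |P\cap U|\,y_{v,P}\le |U|-1
     && \text{for all nonempty } U\subseteq N.
\end{aligned}
\end{equation}
A polytree has at most $|U|-1$ arcs inside $U$, so the optimum of
\eqref{eq:lp} is at least the score of every polytree. It can be strictly
larger. For example, take six nodes $a_1,\dots,a_6$ that cannot have
parents, and three further nodes whose only nonempty potential parent sets
are $\{a_1,a_2,a_3,a_4\}$, $\{a_3,a_4,a_5,a_6\}$, and
$\{a_5,a_6,a_1,a_2\}$, respectively. A polytree uses at most one of the
three sets, whereas \eqref{eq:lp} may give each the weight $1/2$.

We will write an optimal solution of \eqref{eq:lp} as a convex combination
of networks and output the best of them. We use two standard devices of
polyhedral combinatorics, namely contracting a tight set and subtracting a
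multiple of an integral point \citep[see][]{Schrijver03}. The key point is
that the integral point we subtract need not be feasible for \eqref{eq:lp}.
When no proper subset is tight, any DAG with a connected skeleton will do,
because its surplus arcs only make the remainder sparser.

We need the following algorithmic facts.

\begin{theorem}[\citealp{GLS88}]\label{thm:gls}
  \textup{(i)} A rational submodular function that can be evaluated in
  polynomial time can be minimized in polynomial time over the sets $U$
  with $X\subseteq U\subseteq Y$, for given $X$ and $Y$.
  \textup{(ii)} If a nonempty polytope is defined by rational inequalities
  of polynomial encoding length and has a polynomial-time separation
  algorithm, then a vertex maximizing a given linear function can be found
  in polynomial time.
\end{theorem}

We next define the objects on which our recursion operates. A \emph{system}
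$S$ consists of a nonempty node set $N$, a rational \emph{mass} $\mu>0$,
and pairwise disjoint finite sets $O_v$ of \emph{options}, one for each
$v\in N$. Each option $o\in O_v$ has a parent set
$P(o)\subseteq N\setminus\{v\}$ and a rational weight $y_o>0$, and the
weights in each $O_v$ sum to $\mu$. Two options of a node may have the same
parent set. For $U\subseteq N$ put
\[
  e(U)=\sum_{v\in U}\sum_{o\in O_v} y_o\,|P(o)\cap U|
  \qquad\text{and}\qquad
  s(U)=\mu\,(|U|-1)-e(U)\,.
\]
The function $e$ is the total weight of the arcs inside $U$ in a digraph
with nonnegative arc weights. Hence $e$ is supermodular and the
\emph{slack} $s$ is submodular. The system is \emph{sparse} if $s(U)\ge0$
for all nonempty $U$. We call a set $U$
\begin{description}
\item{\emph{tight},} if $2\le |U|<|N|$ and $s(U)=0$;
\item{\emph{closed},} if $\emptyset\ne U\ne N$ and $P(o)\subseteq U$ for
  all options $o$ of the nodes in $U$.
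\end{description}
The \emph{restriction} $S[U]$ keeps the nodes in $U$, with their options
and weights, and replaces each $P(o)$ by $P(o)\cap U$. Restrictions of
sparse systems are sparse.

A \emph{fragment} on a set $K\subseteq N$ picks one option for each node in
$K$, in such a way that the chosen parent sets lie in $K$ and form a DAG on
$K$. A \emph{selection} is a fragment on $N$. A fragment is
\emph{connected} if the skeleton of its DAG is. A \emph{decomposition} of
$S$ is a list of selections $\sigma_1,\dots,\sigma_L$ with coefficients
$\lambda_1,\dots,\lambda_L>0$ such that
\[
  \sum_{i\,:\,o\in\sigma_i}\lambda_i=y_o\qquad\text{for every option } o.
\]
Summing over the options of one node shows that $\sum_i\lambda_i=\mu$.

The next two lemmas provide the selections that we will subtract.

\begin{lemma}\label{lem:avoid}
  Let $v$ be a node of a sparse system. One can find in polynomial time a
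  fragment on a set $Z\subseteq N\setminus\{v\}$ such that
  $P(o)\subseteq Z$ for all $o\in O_v$.
\end{lemma}
\begin{proof}
  Start with $Z=\emptyset$. As long as some node $u\notin Z\cup\{v\}$ has
  an option whose parent set lies in $Z$, add $u$ to $Z$ with that option.
  This yields a fragment. Let $W=N\setminus Z$, so that $v\in W$.

  The options of the nodes in $W$ have total weight $\mu|W|$. Those among
  them whose parent sets meet $W$ have total weight at most
  $e(W)\le\mu(|W|-1)$. Hence those whose parent sets lie in $Z$ have total
  weight at least $\mu$. Since the process has stopped, all of the latter
  belong to $O_v$. The weights in $O_v$ are positive and sum to $\mu$, so
  every option of $v$ has its parent set in $Z$.
\end{proof}

The lower bound of $\mu$ in this proof is the cluster inequality of
\citet{Jaakkola10}, who use it as a necessary condition for being a convex
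combination of DAGs.

\begin{lemma}\label{lem:connected}
  A sparse system without a closed set has a connected selection, and one
  can be found in polynomial time.
\end{lemma}
\begin{proof}
  As $e(N)<\mu|N|$, some option has the empty parent set. It forms a
  connected fragment on a single node. It remains to show how a connected
  fragment on a nonempty set $K\ne N$ can be enlarged.

  Since $N\setminus K$ is not closed, some node $v\notin K$ has an option
  $o$ with $P(o)\cap K\ne\emptyset$. Let $\tau$ be the fragment on the set
  $Z$ that Lemma~\ref{lem:avoid} gives for $v$. Let $R$ be the smallest set
  that contains $P(o)\setminus K$ and, with each of its nodes, all parents
  of that node in $\tau$ that lie outside $K$. Then
  $R\subseteq Z\setminus K$, and in particular $v\notin R$.

  Keep the options on $K$, give the nodes in $R$ their options from $\tau$,
  and give $v$ the option $o$. All the chosen parent sets lie in $K\cup R$.
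  We obtain a topological order by listing first $K$ in a topological
  order, then $R$ in a topological order of $\tau$, and then $v$. So we
  have a fragment on $K\cup R\cup\{v\}$. It is connected, because $v$ has a
  parent in $K$ and every node in $R$ has a directed path to $v$.
\end{proof}

We now describe a recursive procedure that takes a sparse system $S$ and
returns a decomposition. It applies the first of the following rules whose
condition holds.

\begin{description}
\item{(D1) \emph{There is only one node.}}
  Return each option as a selection, with its weight as the coefficient.

\item{(D2) \emph{There is a closed set $U$.}}
  Decompose $S[U]$ and $S[N\setminus U]$. Lay out each of the two
  decompositions as a partition of $[0,\mu)$ into intervals whose lengths
  are the coefficients. For each interval of the common refinement, return
  the union of the two corresponding selections, with the length of the
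  interval as the coefficient.

\item{(D3) \emph{There is a tight set $U$.}}
  Decompose $S[U]$ into selections $\sigma_i$ with coefficients
  $\lambda_i$. Form a system $S/U$ of mass $\mu$ by replacing $U$ with a
  new node $z$, as follows. The options of $z$ are the $\sigma_i$. The
  option $\sigma_i$ has weight $\lambda_i$ and parent set
  $\bigcup_{o\in\sigma_i}P(o)\setminus U$, where $P(o)$ refers to $S$.
  Every other node keeps its options and weights, and each of its parent
  sets $P$ that meets $U$ becomes $(P\setminus U)\cup\{z\}$. Decompose
  $S/U$. In each resulting selection, replace the option $\sigma_i$ chosen
  for $z$ by the options that $\sigma_i$ picks for the nodes in $U$.

\item{(D4) \emph{Otherwise.}}
  Find a connected selection $\sigma$ by Lemma~\ref{lem:connected}. For
  nonempty $U$, let $\delta(U)$ be $|U|-1$ minus the number of arcs of
  $\sigma$ inside $U$. Put
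  \[
    \lambda=\min\Bigl(\{\,y_o : o\in\sigma\,\}\cup
      \{\,s(U)/\delta(U) : \delta(U)>0\,\}\Bigr).
  \]
  Subtract $\lambda$ from $\mu$ and from the weight of each option in
  $\sigma$, and delete the options of weight zero. Return $\sigma$ with the
  coefficient $\lambda$, together with a decomposition of the remaining
  system if its mass is positive.
\end{description}

We call an application of (D4) \emph{short} if it deletes no option.

\begin{lemma}\label{lem:correct}
  The procedure terminates and returns a decomposition of $S$. After a
  short application of \textup{(D4)}, the remaining system has a tight set.
\end{lemma}
\begin{proof}
  We check that each rule passes on only sparse systems and turns their
  decompositions into one of $S$. There is nothing to check for (D1). In
  (D2), no option creates an arc from $N\setminus U$ to $U$, so the union
  of the two selections is acyclic. Each option keeps its total
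  coefficient.

  Consider (D3), and write $e'$ for the function $e$ of $S/U$. Let $W$ be a
  nonempty node set of $S/U$. If $z\notin W$, then $e'(W)=e(W)$. If
  $z\in W$, let $W^+=(W\setminus\{z\})\cup U$. The options of $z$
  contribute to $e'(W)$ at most
  \[
    \sum_i\lambda_i\sum_{o\in\sigma_i}|P(o)\cap(W^+\setminus U)|
    =\sum_{u\in U}\sum_{o\in O_u}y_o\,|P(o)\cap(W^+\setminus U)|\,,
  \]
  and every other node of $W$ contributes no more to $e'(W)$ than it does
  to $e(W^+)$. Since $U$ is tight,
  \[
    e'(W)\le e(W^+)-e(U)\le\mu(|W^+|-1)-\mu(|U|-1)=\mu(|W|-1)\,.
  \]
  Thus $S/U$ is sparse. Now expand a selection of $S/U$ that picks
  $\sigma_i$ for $z$. The resulting graph has no directed cycle inside $U$,
  because $\sigma_i$ is acyclic. Any other directed cycle would, upon
  contracting $U$ and omitting the arcs inside $U$, give a closed directed
  walk of positive length in the selection of $S/U$. So the graph is
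  acyclic. Options of nodes outside $U$ keep their total coefficients, and
  an option $o$ of a node in $U$ receives
  $\sum_{i:o\in\sigma_i}\lambda_i=y_o$.

  Consider (D4). We have $\delta(U)=0$ if $|U|=1$, and $\delta(N)\le 0$
  because $\sigma$ is connected. Hence $\delta(U)>0$ implies
  $2\le|U|<|N|$, and then $s(U)>0$, as no set is tight. Therefore
  $\lambda>0$. After the subtraction the slack of $U$ is
  $s(U)-\lambda\delta(U)$, which is nonnegative by the choice of $\lambda$.
  So the remaining system is sparse, and adding $\sigma$ to its
  decomposition restores the weights. If no option is deleted, then
  $\lambda=s(U)/\delta(U)$ for some $U$ with $\delta(U)>0$, and this $U$
  has become tight.

  Finally, (D2) and (D3) recurse on fewer nodes, while (D4) either deletes
  an option or is followed by (D2) or (D3). Hence the procedure terminates.
\end{proof}

Rule (D3) creates new options and rule (D4) performs divisions, so we have
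to bound both the size of the systems and the length of the numbers.

\begin{lemma}\label{lem:time}
  The procedure can be implemented to run in polynomial time. For a system
  with $n$ nodes and $m$ options it returns at most $m+n$ selections.
\end{lemma}
\begin{proof}
  \emph{Number of splits.} Call an application of (D2) or (D3) a
  \emph{split}. A call on one node performs no split. By induction, a call
  on $n\ge2$ nodes performs at most $2n-3$ splits, including those in its
  subcalls. Indeed, with $u=|U|$, rule (D2) leads to at most
  $1+(2u-2)+(2(n-u)-2)=2n-3$ splits. In (D3) both subsystems have at least
  two nodes, which gives at most $1+(2u-3)+(2(n-u+1)-3)=2n-3$ splits. Every
  short application of (D4) is immediately followed by a split. So there
  are fewer than $2n$ splits and fewer than $2n$ short applications in all.

  \emph{Number of selections.} Let $q=\sum_v(|O_v|-1)$ be the \emph{excess}
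  of a system. We claim that a call returns at most $q+t+1$ selections,
  where $t$ counts the short applications in the call and its subcalls.
  This is clear for (D1), and for (D4) when no mass remains. Any other
  application of (D4) adds one selection, and it is short or lowers the
  excess. For a split, write $q=q_1+q_2$ for the contributions of $U$ and
  $N\setminus U$, and $t=t_1+t_2$ for those of the two subcalls. In (D2),
  the common refinement has at most $(q_1+t_1+1)+(q_2+t_2+1)-1$ intervals.
  In (D3), the node $z$ has at most $q_1+t_1+1$ options, so $S/U$ has
  excess at most $q+t_1$ and yields at most $q+t_1+t_2+1$ selections. This
  proves the claim. The initial excess is $m-n$, so at most $m+n$
  selections are returned.

  \emph{Number of calls.} The argument also shows that the excess of any
  system encountered is at most $m-n$ plus the number of short applications
  performed so far, and hence less than $m+n$. In the recursion tree, the
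  applications of (D4) form $O(n)$ maximal chains, since there are $O(n)$
  splits. In each chain, all applications but the last lower the excess.
  Thus there are $O(n(m+n))$ calls.

  \emph{Length of the numbers.} All weights and coefficients lie between
  $0$ and the initial mass. Apart from the value $\lambda$ in a short
  application, they arise from earlier ones by additions and subtractions.
  A short application multiplies their common denominator by an integer
  $\delta(U)\le n$. So the common denominator grows by a factor of at most
  $n^{2n}$ during the whole run.

  \emph{Time per call.} Consider the digraph with an arc $(u,v)$ whenever
  $u\in P(o)$ for some $o\in O_v$. A closed set exists exactly if this
  digraph is not strongly connected, and then any source component is
  closed. To find a tight set, use Theorem~\ref{thm:gls}(i) to minimize $s$
  over the sets that contain $a$ and $b$ but not $c$, for all triples of
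  distinct nodes $a,b,c$.

  We compute $\lambda$ in (D4) by the discrete Newton method. Start with
  $\alpha=\min_{o\in\sigma}y_o$ and minimize $s-\alpha\delta$ over the
  nonempty sets. This function is submodular, since subtracting $\alpha$
  leaves all weights nonnegative. If the minimum is nonnegative, then
  $\lambda=\alpha$. Otherwise a minimizer $U$ has $\delta(U)>0$, and we
  repeat with $\alpha'=s(U)/\delta(U)$, which satisfies
  $\lambda\le\alpha'<\alpha$. If the next minimizer $U'$ again has a
  negative value, then
  \[
    s(U')-\alpha'\delta(U')<s(U)-\alpha'\delta(U)
    \quad\text{and}\quad
    s(U')-\alpha\delta(U')\ge s(U)-\alpha\delta(U)\,.
  \]
  Subtracting the two gives $\delta(U')<\delta(U)$. Hence there are at most
  $n$ rounds.
\end{proof}

A feasible solution of \eqref{eq:lp} is a sparse system of mass $1$, whose
options are the pairs $(v,P)$ with $y_{v,P}>0$ and whose selections are
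networks. Lemmas~\ref{lem:correct} and~\ref{lem:time} thus give the
following.

\begin{theorem}\label{thm:decomposition}
  Given a rational feasible solution $y$ of \eqref{eq:lp}, one can compute
  in polynomial time a probability distribution on polynomially many
  networks $A$ such that $\Pr[A_v=P]=y_{v,P}$ for all $v\in N$ and
  $P\in\PP_v$.
\end{theorem}

The separation problem for \eqref{eq:lp} amounts to minimizing the slack
over the nonempty sets. By Theorem~\ref{thm:gls}, we can therefore find an
optimal solution in polynomial time. Under the distribution from
Theorem~\ref{thm:decomposition}, the expected score equals the optimum of
\eqref{eq:lp}, and the best network in the support scores at least as much.
This proves our main result.

\begin{theorem}\label{thm:main}
  A network whose score is at least the optimum of \eqref{eq:lp} can be
  found in polynomial time. In particular, the domination problem for
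  polytrees can be solved in polynomial time.
\end{theorem}

\begin{corollary}
  On instances in which some maximum-score network is a polytree, a
  maximum-score network can be found in polynomial time.
\end{corollary}

We also spell out the result for the objective of \citet{Dasgupta99}. Let
$p$ be any joint distribution of finite-valued random variables
$X=(X_v)_{v\in N}$, for instance the empirical distribution of a data set.
For a DAG $A$, the distribution $p_A(x)=\prod_v p(x_v\mid x_{A_v})$
satisfies $\KL(p\,\|\,p_A)=\sum_v H(X_v\mid X_{A_v})-H(X)$. Using estimates
of $-H(X_v\mid X_P)$ as the scores, we obtain the following.

\begin{corollary}
  Suppose that the entropies $H(X_v\mid X_P)$ with $|P|\le d$ are given up
  to an additive error of $\varepsilon/(2n)$. Then one can find in
  polynomial time a DAG $A$ of in-degree at most $d$ such that
  $\KL(p\,\|\,p_A)\le\KL(p\,\|\,p_B)+\varepsilon$ for every polytree $B$ of
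  in-degree at most $d$.
\end{corollary}

Here $p$ need not be generated by a polytree, and no skeleton is given, in
contrast to the setting of \citet{Choo24}.

\section{An approximation scheme for minor-closed classes}

Throughout this section, $\GG$ is a fixed minor-closed class of undirected
graphs that does not contain all graphs. Examples are the planar graphs and
the graphs of treewidth at most $w$. We need the following standard
consequence of the separator theorem for such classes.

\begin{theorem}[\citealp{Frederickson87,AlonST90}]\label{thm:division}
  For every $\eta>0$ there is an $r$ such that the nodes of every $n$-node
  graph in $\GG$ can be covered by nonempty sets $K_1,\dots,K_p$ of size at
  most $r$, where every edge has both ends in some $K_i$ and
  $\sum_i|K_i|\le(1+\eta)n$.
\end{theorem}

We first obtain an additive guarantee. Analyzing local search by means of
such a cover is an idea of \citet{ChanH12} and \citet{MustafaR10}. It
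applies here because a small DAG can always be moved to the front of a
network without creating a cycle.

\begin{lemma}\label{lem:local}
  Fix $0<\eta\le1$. Given an instance with $n$ nodes and scores in $[0,T]$,
  where $T>0$, one can find in polynomial time a network $A$ such that
  $f(A)\ge f(B)-4\eta nT$ for every network $B$ with skeleton in $\GG$.
\end{lemma}
\begin{proof}
  Take $r$ from Theorem~\ref{thm:division}. A \emph{move} picks a set $K$
  of at most $r$ nodes and gives them potential parent sets that lie in $K$
  and form a DAG on $K$. All other nodes keep their parents. After a move
  no arc enters $K$, so the graph remains acyclic. Start with the empty
  network and perform moves as long as one of them raises the score by more
  than $\eta T$. There are polynomially many moves to try, and at most
  $n/\eta$ are performed. Let $A$ be the result.

  Cover the skeleton of $B$ by $K_1,\dots,K_p$ as in
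  Theorem~\ref{thm:division}. Let $I_i$ consist of the nodes that lie in
  $K_i$ and in no other set of the cover. Every $v\in I_i$ has
  $B_v\subseteq K_i$. So there is a move that gives each $v\in I_i$ the
  parent set $B_v$ and the other nodes of $K_i$ the empty set. This move
  gains at most $\eta T$, whence
  \[
    \sum_{v\in I_i}f_v(B_v)\le\sum_{v\in K_i}f_v(A_v)+\eta T\,.
  \]
  Sum over $i$. At most $\eta n$ nodes lie in no $I_i$, so the left side is
  at least $f(B)-\eta nT$. Since $p\le\sum_i|K_i|\le(1+\eta)n\le 2n$, the
  right side is at most $f(A)+\eta nT+2\eta nT$.
\end{proof}

To handle scores of very different magnitudes, we apply the shifting
technique \citep{Baker94} to their logarithms.

\begin{theorem}\label{thm:scheme}
  Fix $d\ge1$ and $0<\varepsilon<1$. Given an instance with normalized
  scores, one can find in polynomial time a network $A$ of in-degree at
  most $d$ such that $f(A)\ge(1-\varepsilon)f(B)$ for every network $B$ of
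  in-degree at most $d$ with skeleton in $\GG$.
\end{theorem}
\begin{proof}
  Discard the parent sets that have more than $d$ elements or a negative
  score. As $\GG$ is closed under deleting edges, we may assume that $B$
  uses none of them. Let $M_v=\max_{P\in\PP_v}f_v(P)$ and $M=\sum_vM_v$.
  Put
  \[
    \gamma=\frac{\varepsilon}{d+1}\,,\qquad
    t=\lceil 3/\gamma\rceil\,,\qquad
    b=\lceil 3d/\gamma\rceil\,,\qquad
    \eta=\frac{\gamma}{12\,b^t}\,.
  \]
  We first construct a network with score at least $f(B)-\gamma M$.

  A node $v$ with $M_v>0$ has the \emph{level}
  $\ell(v)=\lfloor\log_bM_v\rfloor$. Choose a residue $j$ modulo $t$ for
  which the nodes with $\ell(v)\equiv j$ contribute at most $M/t$ to $M$.
  These nodes, and those with $M_v=0$, get the empty parent set. Relative
  to $B$, this loses at most $M/t$. Every other node $v$ is placed in the
  \emph{band} with index $\lfloor(\ell(v)-j)/t\rfloor$. Within a band, the
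  values $M_v$ differ by a factor of at most $b^t$. If $u$ is in a lower
  band than $v$, then $\ell(u)\le\ell(v)-2$, and so $M_u\le M_v/b$.

  For each band $X$, form an instance on $X$ by replacing each parent set
  $P$ with $P\cap X$. If several sets of a node have the same intersection,
  keep one with the highest score. The subgraph of $B$ induced by $X$ is a
  network of this instance, with skeleton in $\GG$ and score at least
  $\sum_{v\in X}f_v(B_v)$. Apply Lemma~\ref{lem:local} with
  $T=\max_{v\in X}M_v$, and give each node of $X$ the original parent set
  behind its choice. Since $|X|\,T\le b^t\sum_{v\in X}M_v$, the total loss
  over all bands is at most $4\eta b^tM$.

  The graph obtained has no directed cycle inside a band. Mark every node
  that lies in a band and has a child in a higher band, and then give all
  marked nodes the empty parent set. A node $v$ causes at most $d$ marks,
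  each costing at most $M_v/b$, so we lose at most $dM/b$. Every node on a
  remaining directed cycle would have a parent, and thus be an unmarked
  node of some band. The band index could then never increase along the
  cycle, so the cycle would lie inside one band. Hence we have a network,
  and its score is at least
  \[
    f(B)-(1/t+4\eta b^t+d/b)\,M\ge f(B)-\gamma M\,.
  \]

  Next, let each node put weight $1/(d+1)$ on a best parent set and the
  rest on the empty set. This is feasible for \eqref{eq:lp}, because
  $|U|\cdot\min\{d,|U|-1\}\le(d+1)(|U|-1)$ for all nonempty $U$. So
  Theorem~\ref{thm:main} gives a second network, with score at least
  $M/(d+1)$. Output the better of the two. If $f(B)\le M/(d+1)$, the second
  network suffices. Otherwise $\gamma M\le\varepsilon f(B)$, and the first
  one does.
\end{proof}

\section{Hardness results}

In the reductions below, every node has the empty parent set with score
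$0$, and we specify only the other potential parent sets. We first show
that the loss in Theorem~\ref{thm:scheme} is necessary when $d=2$ and $\GG$
is the class of graphs of treewidth at most two.

\begin{theorem}\label{thm:apex}
  The domination problem is NP-hard for the class of DAGs of in-degree at
  most two that can be turned into a branching by deleting one node.
\end{theorem}
\begin{proof}
  We reduce from \textsc{3-Dimensional Matching} \citep{GareyJ79}. We are
  given disjoint sets $Y$ and $Z$ of size $m$ and a set
  $E\subseteq\{1,\dots,m\}\times Y\times Z$ of triples, in which every
  element occurs. The question is whether there is a perfect matching, that
  is, a set of $m$ triples covering all elements.

  Create nodes $c_0,\dots,c_m$, and two nodes $e_y$ and $e_z$ for each
  triple $e=(j,y,z)\in E$. For each such triple, allow the parent set
  $\{c_{j-1}\}$ for $e_y$, the set $\{e_y\}$ for $e_z$, and the set
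  $\{e_z\}$ for $c_j$, each with score $1$. For $w\in Y\cup Z$, let the
  \emph{group} $G_w$ consist of the nodes $e_w$ for the triples $e$ that
  contain $w$. For any two distinct nodes $u,u'$ of a group, allow the
  parent set $\{c_m,u'\}$ for $u$, with score $2$. Put
  $\theta=m+\sum_w(2|G_w|-1)$.

  Deleting $c_m$ turns every network of this instance into a branching. So
  a dominating network has maximum score among all networks, and the
  theorem follows from the next claim.

  \emph{Claim: There is a perfect matching if and only if some network has
  score at least $\theta$.}

  $(\Rightarrow)$: For each triple $e=(j,y,z)$ of the matching, take the
  arcs $c_{j-1}\to e_y\to e_z\to c_j$. They form a path from $c_0$ to $c_m$
  that contains exactly one node of each group. Give every other node of a
  group this node and $c_m$ as its parents. The graph is acyclic and has
  score $\theta$.

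  $(\Leftarrow)$: In a topological order, the first node of each group has
  score at most $1$. A total of $\theta$ therefore requires that each of
  $c_1,\dots,c_m$ has a parent, and that in each group one node has score
  $1$ and all others have score $2$. A node of score $2$ is a child of
  $c_m$, and thus not an ancestor of $c_m$. So if we follow parents
  backwards from $c_m$, we meet only group nodes of score $1$, and we pass
  through $c_j,e_z,e_y,c_{j-1}$ for one triple $e=(j,y,z)$ for each $j$.
  The $2m$ group nodes on this path lie in distinct groups. Hence the $m$
  triples form a perfect matching.
\end{proof}

The remaining two reductions start from the satisfiability problem for CNF
formulas in which each literal occurs in at most two clauses. This problem
is NP-hard \citep{Tovey84}. A literal $l$ is represented by two
\emph{occurrence nodes} $l^1$ and $l^2$ that cannot have parents. We say
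that $l^i$ \emph{belongs} to a clause $C$ if $C$ is the $i$-th clause
containing $l$.

The next theorem shows that the output in Theorem~\ref{thm:main} cannot be
kept close to a polytree. Its gadget is adapted from the reductions of
\citet{Dasgupta99} and \citet{Gaspers12}.

\begin{theorem}\label{thm:width}
  It is NP-hard to find a network that dominates the polytrees and whose
  skeleton has treewidth at most $n^{1/3}$.
\end{theorem}
\begin{proof}
  Given a formula $\Phi$, we define a gadget between two nodes $a$ and $b$.
  It consists of the occurrence nodes, a node for each variable, and a node
  for each clause. The node of a variable $x$ has the potential parent sets
  $\{a,x^1,x^2\}$ and $\{a,\overline{x}^1,\overline{x}^2\}$. The node of a
  clause has the potential parent sets $\{b,l^i\}$, where $l^i$ belongs to
  the clause. All these sets have score $1$.

  Let $g$ be the number of nodes of the gadget other than $a$ and $b$, and
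  let $t=g+2$. Take $t$ \emph{terminals} that cannot have parents, and
  place a separate copy of the gadget between each pair of them. The
  instance has $n=t+g\binom{t}{2}<(t-1)^3$ nodes. Let $\theta$ be the total
  number of variable and clause nodes.

  Suppose that $\Phi$ is satisfiable, and fix a satisfying assignment. In
  each copy, let each variable node use the occurrence nodes of its false
  literal, and each clause node an occurrence node of a true literal. Then
  every occurrence node has at most one neighbor, and every variable or
  clause node is adjacent to one terminal and otherwise only to leaves.
  This is a polytree of score $\theta$.

  Suppose that $\Phi$ is unsatisfiable, and consider a network of score
  $\theta$. In each copy, some occurrence node is a parent of both a
  variable node and a clause node. Otherwise, declaring false the literals
  used by the variable nodes would satisfy $\Phi$. So each copy contains a
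  path between its terminals. The skeleton then has a $K_t$ minor, and its
  treewidth is at least $t-1>n^{1/3}$.

  Thus a network with the two required properties has score $\theta$ if and
  only if $\Phi$ is satisfiable.
\end{proof}

\citet{Gaspers12} call a polytree a \emph{$k$-node branching} if deleting
at most $k$ nodes turns it into a branching. They proved that finding an
optimal one is W[1]-hard with parameter $k$, and left open whether it takes
polynomial time for each fixed $k$.

\begin{theorem}\label{thm:node}
  Finding an optimal $1$-node branching is NP-hard, even if all potential
  parent sets have size at most two.
\end{theorem}
\begin{proof}
  Let $\Phi$ have $\nu$ variables and $m$ clauses. Create a node $h$ that
  cannot have parents, the occurrence nodes, two nodes $p_l$ and $q_l$ for
  each literal $l$, and a node for each variable $x$ and each clause $C$.
  Set
  \[
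    f_{p_l}(\{h,l^1\})=1,\qquad f_{q_l}(\{h,l^2\})=2,\qquad
    f_{q_l}(\{p_l\})=1,\qquad
    f_x(\{h,q_x\})=f_x(\{h,q_{\overline{x}}\})=3,
  \]
  and $f_C(\{h,l^i\})=1$ whenever $l^i$ belongs to $C$. It suffices to
  prove the following.

  \emph{Claim: $\Phi$ is satisfiable if and only if some $1$-node branching
  has score at least $7\nu+m$.}

  $(\Rightarrow)$: Fix a satisfying assignment. If $l$ is the true literal
  of $x$, give $p_l$, $q_l$, and $x$ the parent sets $\emptyset$,
  $\{p_l\}$, and $\{h,q_l\}$. If $l$ is false, give $p_l$ and $q_l$ the
  parent sets $\{h,l^1\}$ and $\{h,l^2\}$. Let each clause use an
  occurrence node of a true literal. The score is $7\nu+m$. Deleting $h$
  leaves disjoint directed paths, each containing at most one neighbor of
  $h$. So we have a $1$-node branching.

  $(\Leftarrow)$: Consider a polytree of score at least $7\nu+m$, and the
  five nodes $x,p_x,q_x,p_{\overline{x}},q_{\overline{x}}$ of a variable.
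  If $x$ has no parents, they contribute at most $6$. Otherwise $x$ has the
  parents $h$ and $q_l$ for some $l\in\{x,\overline{x}\}$. Then $h$ is not
  a parent of $q_l$, as this would close an undirected cycle. For the same
  reason, if $p_l$ is a parent of $q_l$, then $h$ is not a parent of $p_l$.
  So $p_l$ and $q_l$ contribute at most $1$ together, and the five nodes
  contribute at most $7$.

  It follows that every variable contributes exactly $7$ and every clause
  node has parents. Set to true, for each variable, the literal $l$ above.
  For a false literal $l'$, the nodes $p_{l'}$ and $q_{l'}$ must contribute
  $3$, so each occurrence node of $l'$ has a common child with $h$. If a
  clause used such a node, there would be an undirected cycle of length
  four. Hence every clause contains a true literal.
\end{proof}

\section{Concluding remarks}

We have shown that the hardness of learning polytrees lies entirely in the
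requirement that the output be a polytree. The optimal score can be reached
in polynomial time with the same potential parent sets. Geometrically, the
convex hull of the polytrees is contained in that of all networks,
optimizing over either is NP-hard, and yet a tractable polytope lies
between them. Several questions remain.

Our algorithm relies on linear programming and on repeated submodular
minimization. Is there a direct combinatorial algorithm, in the spirit of
the cycle contractions that find optimal branchings? It would also be
interesting to see how the decomposition performs as a rounding step in
integer programming solvers for structure learning.

The random network of Theorem~\ref{thm:decomposition} has at most $n-1$
arcs in expectation, but the best network in its support may have more. Can
one always find, in polynomial time, a dominating network with at most
$n-1$ arcs?

Finally, Theorems~\ref{thm:main} and~\ref{thm:apex} leave room for other
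classes that can be dominated exactly. A natural candidate combines our
setting with the parameter of \citet{Gaspers12}: can the DAGs that become
polytrees after $k$ arc deletions be dominated in polynomial time for every
fixed $k$? We do not know the answer even for $k=1$.

\end{document}
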